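\documentclass[twocolumn,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Sharp limits on exceeding the classical energy density in fully charged quantum batteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fully charged battery with $N$ cells and capacity $W$ holds $E_C=W/N$ per cell. Hotta and Ikeda showed that quantum energy teleportation (QET) can lift one cell above this value. In their model the surplus is at most $E_C/24$. We determine the largest surplus when both the Hamiltonian and the protocol are optimized. With $d$ possible classical messages it is $(\sqrt2-1)W/2$ for $d=2$ and $(\sqrt d-1)W/(\sqrt d+1)$ for $d\ge3$, whereas the standard QET rotation never gives more than $W/8$. For translation-invariant nearest-neighbor rings whose length is a multiple of six, the optimal energy of a cell is $3E_C$. It is $2E_C$ if the measurement is made outside the interaction range of that cell. Solvable gapped rings approach both values. In the first of them every third cell can be overcharged at once, and the stored energy persists in time and can be withdrawn locally.
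\end{abstract}

\maketitle

\section{Introduction}

Quantum batteries store energy in the states of a many-body quantum system \cite{AF,RMP}. The empty battery is the ground state, and the fully charged battery is the highest energy state $\ket{E_{\max}}$. We measure energy from the empty state. The capacity and the classical maximum of the energy density are then
\begin{equation}
W=E_{\max}-E_{\min},\qquad E_C=W/N,
\end{equation}
where $N$ is the number of cells.

Quantum energy teleportation (QET) uses local operations and classical communication (LOCC) to bring a local energy below its ground-state value \cite{Hotta08,Hotta10}. It has been demonstrated in two experiments \cite{NMR,IBM}. Hotta and Ikeda \cite{HI} proposed to run it on $\ket{E_{\max}}$. Alice measures part of the battery without changing Bob's energy, and her message lets Bob put a surplus $E_B>0$ into a cell that was already full. In a battery of identical cells his cell then holds $E_C+E_B$. We call this overcharging. In their model it is an effect of about four percent.

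In this work we find how large the effect can be. For arbitrary Hamiltonians we obtain the exact optimum of $E_B/W$ for every number of messages. It tends to one, and even a battery of identical cells can reach an energy density of order $NE_C$. For homogeneous rings with nearest-neighbor interactions we obtain the exact optimum of $E_B/E_C$ over protocols with any number of rounds. The answer can be put in one line:
\begin{itemize}
\item[]``A cell of a ring can be charged up to $3E_C$, and no further.''
\end{itemize}
Each upper bound is matched by an explicit model, and all derivations are analytic. Under $H\to-H$ the results give the optimal teleported energy of ground-state QET.

\section{Overcharging by QET (review)}

The battery of Ref.~\cite{HI} is the sign-reversed minimal QET model \cite{Hotta10}. Up to a constant it is $H=-h(Z_0+Z_1)-2kX_0X_1$, so that $E_C=2\sqrt{h^2+k^2}$. The surplus found there simplifies to
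\begin{equation}
E_B=\sqrt{h^2+4k^2}-\frac{h^2+2k^2}{\sqrt{h^2+k^2}}.
\end{equation}
With $x=k^2/(h^2+k^2)$ this gives
\begin{equation}
\frac{E_B}{E_C}=\frac{\sqrt{1+3x}-1-x}{2}\le\frac1{24},
\label{eq:24}
\end{equation}
with equality at $x=5/12$.

The closest later work is by Hassan and Hasan \cite{HH}. They couple such pairs into Ising networks and derive Bob's best operation for $X$ measurements. At $h=k$ and critical coupling it retains about $78\%$ of the surplus of an isolated pair. For ground states, Xun and Ren \cite{XR} use an $N$-body interaction and $N-1$ measured qubits, and find that the ratio of teleported to injected energy tends to $1/2$.

Several upper bounds are known. Without communication there is no gain, which is an instance of strong local passivity \cite{SLP}. With communication, the gain has been bounded in terms of entanglement \cite{Hotta13,Itoh} and, for gapped systems, in terms of the distance between the parties \cite{Haque26}. Variants of QET allow measurements that do not commute with the interaction \cite{Haque24,Xie}, or time evolution during the protocol \cite{Timelike}. We keep the rules of Ref.~\cite{HI}, which allow neither.

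\section{Protocol of Overcharging and its Limits}
\label{sec:limits}

The cells have arbitrary finite dimension. We set $E_{\min}=0$, so that $0\le H\le W$. The initial state $\psi=\ket{E_{\max}}$ may belong to a degenerate level, and $\langle\cdot\rangle$ denotes the expectation value in it. As in Ref.~\cite{HI}, Bob's local Hamiltonian $H_B$ contains all terms that act on his cell, so $H-H_B$ acts trivially there.

Alice measures any of the other cells. Her Kraus operators $M_{\mu j}$ obey the QET condition
\begin{equation}
[M_{\mu j},H_B]=0.
\label{eq:comm}
\end{equation}
She keeps $j$ and sends $\mu\in\{1,\dots,d\}$. Bob applies any channel $\Lambda_\mu$ to his cell. The final state and the surplus are
\begin{align}
\rho&=\sum_{\mu,j}\Lambda_\mu\big(M_{\mu j}\ket\psi\bra\psi M_{\mu j}^\dagger\big),\\
E_B&=\Tr[\rho H_B]-\langle H_B\rangle .
\end{align}
We write $E_A$ for the mean energy that Alice's measurement removes from the battery. The surplus is supplied by Bob's device, and the final total energy is $W-\delta$, where
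\begin{equation}
\delta=E_A-E_B\ge0 .
\end{equation}

Let $\Pi_\mu=\sum_jM_{\mu j}^\dagger M_{\mu j}$ and $K_\mu=\Lambda_\mu^*(H)$, where $\Lambda_\mu^*$ is the Heisenberg-picture map. This map is positive and unital, so $0\le K_\mu\le W$. The difference
\begin{equation}
\Delta_\mu=K_\mu-H=\Lambda_\mu^*(H_B)-H_B
\end{equation}
commutes with all of Alice's operators by Eq.~\eqref{eq:comm}. Hence
\begin{equation}
E_B=\sum_\mu\langle\Pi_\mu\Delta_\mu\rangle .
\label{eq:EB}
\end{equation}

\emph{The standard protocol.} We first show that the protocol of Refs.~\cite{Hotta08,HI} satisfies, for every Hamiltonian,
\begin{equation}
E_B\le W/8 .
\label{eq:eighth}
\end{equation}
In that protocol Alice measures a Pauli operator $\sigma_A$ with outcome $\mu=\pm1$, and Bob applies $\cos\theta-i\mu\sin\theta\,\sigma_B$. Put $\Gamma=W-H$, so that $\Gamma\psi=0$. Equation~\eqref{eq:EB} gives Hotta's formula
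\begin{equation}
E_B=\eta\sin\theta\cos\theta-\xi\sin^2\theta\le\frac{\sqrt{\xi^2+\eta^2}-\xi}{2},
\end{equation}
where $\xi=\langle\sigma_B\Gamma\sigma_B\rangle$ and $\eta=i\langle\sigma_A\Gamma\sigma_B\rangle$ are real. Since $\langle\sigma_A\sigma_B\rangle$ is real and $\Gamma^2\le W\Gamma$,
\begin{align}
\eta^2&=\big[\mathrm{Im}\langle\sigma_A(\Gamma-\xi)\sigma_B\rangle\big]^2\nonumber\\
&\le\|(\Gamma-\xi)\sigma_B\psi\|^2\le\xi W-\xi^2 .
\end{align}
Thus $E_B\le(\sqrt{\xi W}-\xi)/2\le W/8$.

\emph{General protocols.} Our first main result is that every battery and every protocol with $d$ messages satisfy
\begin{equation}
E_B\le c_dW,\qquad
c_d=\begin{cases}\dfrac{\sqrt2-1}{2},&d=2,\\[2ex]
\dfrac{\sqrt d-1}{\sqrt d+1},&d\ge3.\end{cases}
\label{eq:main1}
\end{equation}
If Alice's Kraus operators are $d$ orthogonal projectors $P_\mu$, we also have the trade-off relations
\begin{align}
E_A^2&\le\delta\,(W-\delta)&&(d=2),\label{eq:trade2}\\
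E_A^2&\le(d-1)\,\delta\,(W-E_A)&&(d\ge3).\label{eq:traded}
\end{align}
All three inequalities are saturated in Sec.~\ref{sec:models}.

To prove them we set $W=1$. We begin by reducing Eq.~\eqref{eq:main1} to projective measurements, using a Naimark dilation that respects Eq.~\eqref{eq:comm}. Give Alice an ancilla with zero Hamiltonian and basis $\ket0,\dots,\ket d$. The operator $S=\sum_{\mu=1}^d\sqrt{\Pi_\mu}\otimes\ket\mu\bra0$ obeys $S^\dagger S=1\otimes\ket0\bra0$ and $S^2=0$. Therefore
\begin{equation}
J=S+S^\dagger+1-S^\dagger S-SS^\dagger
\end{equation}
is a Hermitian unitary. It commutes with $H_B$ and acts trivially on Bob's cell. Let $P_\mu=J(1\otimes\ket\mu\bra\mu)J$, with the projector for $\mu=0$ absorbed into $P_1$. Then $\bra0P_\mu\ket0=\Pi_\mu$. The state $\psi\otimes\ket0$ is fully charged and $W$ is unchanged. By Eq.~\eqref{eq:EB}, $E_B$ is unchanged too.

Now let $\psi_\mu=P_\mu\psi$. For $\nu\ne\nu'$ define
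\begin{equation}
w_{\nu\nu'}=\mathrm{Re}\bra{\psi_\nu}H\ket{\psi_{\nu'}}
=\mathrm{Re}\bra{\psi_\nu}K_\mu\ket{\psi_{\nu'}} .
\label{eq:w}
\end{equation}
The second equality holds for every $\mu$, because $\Delta_\mu$ commutes with all the projectors. It is the central point of the proof: Bob cannot change the matrix elements that connect different outcomes. With $w_\mu=\sum_{\nu\neq\mu}w_{\mu\nu}$ we have
\begin{equation}
E_A=\sum_\mu w_\mu,\qquad \delta=\sum_\mu\ell_\mu,
\end{equation}
where $\ell_\mu=\bra{\psi_\mu}(1-K_\mu)\ket{\psi_\mu}\ge0$.

For $d=2$, consider the vectors
\begin{align}
\varphi&=P_1K_1\psi_1+P_2K_2\psi_2,\nonumber\\
\varphi'&=P_2K_1\psi_1+P_1K_2\psi_2 .
\end{align}
Since $K_\mu^2\le K_\mu$,
\begin{equation}
\|\varphi\|^2+\|\varphi'\|^2=\sum_\mu\|K_\mu\psi_\mu\|^2\le1-\delta .
\end{equation}
Also $\braket{\psi|\varphi}=1-\delta$ and $\mathrm{Re}\braket{\psi|\varphi'}=E_A$. Hence $(1-\delta)^2+E_A^2\le1-\delta$, which is Eq.~\eqref{eq:trade2}. Written as $E_A^2+(\frac12-\delta)^2\le\frac14$, it implies $E_A+\frac12-\delta\le1/\sqrt2$. This is $E_B\le c_2$.

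For $d\ge3$, put $\chi_\mu=\psi-\psi_\mu$ and $m_\mu=\bra{\chi_\mu}(1-K_\mu)\ket{\chi_\mu}$. By Eq.~\eqref{eq:w}, $\mathrm{Re}\bra{\psi_\mu}(1-K_\mu)\ket{\chi_\mu}=-w_\mu$. The Cauchy--Schwarz inequality for $1-K_\mu\ge0$ gives $|w_\mu|\le\sqrt{\ell_\mu m_\mu}$, and so
\begin{equation}
E_A^2\le\delta\sum_\mu m_\mu .
\label{eq:CS}
\end{equation}
To bound $m_\mu$, fix $\mu$ and let $\kappa_\nu=\bra{\psi_\nu}K_\mu\ket{\psi_\nu}$. Positivity of $K_\mu$ on $\psi_\nu-\psi_{\nu'}$ gives $\kappa_\nu+\kappa_{\nu'}\ge2w_{\nu\nu'}$. Summing over the unordered pairs that do not contain $\mu$, we get
\begin{equation}
(d-2)\sum_{\nu\ne\mu}\kappa_\nu\ge E_A-2w_\mu .
\end{equation}
It follows that
\begin{align}
\bra{\chi_\mu}K_\mu\ket{\chi_\mu}&=\sum_{\nu\ne\mu}\kappa_\nu+E_A-2w_\mu\nonumber\\
&\ge\frac{d-1}{d-2}\,(E_A-2w_\mu).
\end{align}
The right side sums over $\mu$ to $(d-1)E_A$, and $\sum_\mu\|\chi_\mu\|^2=d-1$. Thus $\sum_\mu m_\mu\le(d-1)(1-E_A)$, and Eq.~\eqref{eq:CS} yields Eq.~\eqref{eq:traded}. That inequality forces $y=1-E_A>0$, and it gives
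\begin{align}
E_B&\le1-y-\frac{(1-y)^2}{(d-1)y}=\frac{d+1-dy-1/y}{d-1}\nonumber\\
&\le\frac{d+1-2\sqrt d}{d-1}=c_d .
\end{align}
This completes the proof of Eq.~\eqref{eq:main1}.

\emph{Homogeneous rings.} Next consider a translation-invariant ring
\begin{equation}
H=\sum_{n=0}^{N-1}(u_n+v_{n,n+1}),
\label{eq:ring}
\end{equation}
where $N$ is a multiple of six. Here $H_B=v_{B-1,B}+u_B+v_{B,B+1}$. We take the fully charged state to be translation invariant, which is automatic when it is unique.

We now allow any number of rounds and unlimited classical communication in both directions. We require only that Alice's Kraus operators commute with each of the two bonds in $H_B$. For an operator on a single cell this is the same as Eq.~\eqref{eq:comm}. Our second main result is
\begin{equation}
E_C+E_B\le3E_C .
\label{eq:main2}
\end{equation}
We call the protocol remote if Alice does not act on the cells $B\pm1$. In that case
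\begin{equation}
E_C+E_B\le2E_C .
\label{eq:main3}
\end{equation}
Section~\ref{sec:models} shows that neither constant can be lowered.

The proof uses products of cluster states as trial states for the whole ring. Let $\mathcal L$ be the unital $*$-algebra on one cell generated by the operators $\Tr_2[(1\otimes O)v]$, with $O$ arbitrary. Define $\mathcal R$ in the same way from $\Tr_1[(O\otimes1)v]$. Then $v\in\mathcal L\otimes\mathcal R$.

If $M$ acts trivially on cell $B$ and commutes with $v_{B-1,B}$, it commutes with $\Tr_B[O_Bv_{B-1,B}]$, and hence with $\mathcal L$ on cell $B-1$. Bob's operators commute with this algebra as well. The protocol therefore conserves the expectation values of $\mathcal L$ on cell $B-1$. For the same reason it conserves those of $\mathcal R$ on cell $B+1$.

Let $\mathcal T_L(O)=\int dU\,UOU^\dagger$ be the Haar average over the one-cell unitaries that commute with $\mathcal L$. This channel is self-dual and fixes every element of $\mathcal L$. By the double commutant theorem its range is $\mathcal L$. For a state $\sigma$, the output $\mathcal T_L(\sigma)$ thus depends only on the expectation values of $\mathcal L$ in $\sigma$. Define $\mathcal T_R$ likewise.

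Let $\omega_1$ and $\omega_2$ be the reduced states of $\psi$ on one cell and on two adjacent cells. Put $\bar u=\Tr[\omega_1u]$ and $\bar v=\Tr[\omega_2v]$. Then $E_C=\bar u+\bar v$ and $\langle H_B\rangle=E_C+\bar v$. Let $\rho_3$ be the final state of the cells $B-1,B,B+1$, and define
\begin{align}
\tau_3&=(\mathcal T_L\otimes\mathrm{id}\otimes\mathcal T_R)(\rho_3),\nonumber\\
\tau_2&=(\mathcal T_L\otimes\mathcal T_R)(\omega_2).
\end{align}
Because $v\in\mathcal L\otimes\mathcal R$, we have $\Tr[\tau_3H_B]=E_C+\bar v+E_B$ and $\Tr[\tau_2v]=\bar v$. By the conservation law, both clusters have the left marginal $\alpha=\mathcal T_L(\omega_1)$ and the right marginal $\beta=\mathcal T_R(\omega_1)$. So when the ring is tiled with either cluster, the two end cells and the connecting bond contribute the same energy per tile,
\begin{equation}
\gamma=\Tr[\alpha u]+\Tr[\beta u]+\Tr[(\beta\otimes\alpha)v].
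\end{equation}
We evaluate $H\le NE_C$ in $\tau_3^{\otimes N/3}$ and $H\ge0$ in $\tau_2^{\otimes N/2}$. This gives
\begin{equation}
E_C+E_B+\bar v+\gamma\le3E_C,\qquad \bar v+\gamma\ge0,
\label{eq:tiles}
\end{equation}
and Eq.~\eqref{eq:main2} follows.

In a remote protocol both end marginals of $\rho_3$ equal $\omega_1$, and we tile with $\rho_3$ itself. The first inequality in Eq.~\eqref{eq:tiles} then holds with $\gamma=2\bar u+v_0$, where $v_0=\Tr[(\omega_1\otimes\omega_1)v]$. The trial state $\omega_1^{\otimes N}$ shows that $\bar u+v_0\ge0$. Hence $\bar v+\gamma\ge E_C$, which proves Eq.~\eqref{eq:main3}.

These limits differ from those of Refs.~\cite{Hotta13,Itoh,Haque26} in that they involve no gap, entanglement measure or coupling constant. They differ from the optimum of Ref.~\cite{HH} in that the Hamiltonian and the measurement are varied together with the feedback.

\section{Models and Results}
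\label{sec:models}

\emph{An optimal battery.} Alice holds a $d$-level cell with basis $\ket1,\dots,\ket d$. Let $P_\nu=\ket\nu\bra\nu$, and let $G$ project on $\ket g=d^{-1/2}\sum_\nu\ket\nu$. Bob holds a $(d+1)$-level cell with basis projectors $F_0,\dots,F_d$. For $0<t<1$ we take $H=tG+H_B$ with
\begin{equation}
H_B=(1-t)F_0+\sum_{\nu=1}^d(aP_\nu-b)F_\nu .
\label{eq:model}
\end{equation}
The parameters are
\begin{align}
a&=\sqrt{1-t^2},& b&=\tfrac12(t+a-1)&&(d=2),\nonumber\\
a&=\frac{d(1-t)}{d(1-t)+t},& b&=0&&(d\ge3).
\end{align}

Each $F_\nu$ commutes with $H$. The block $F_0$ has eigenvalues $1$ and $1-t$. In the other blocks, $tG+aP_\nu$ has $d-2$ zero eigenvalues, and its remaining two eigenvalues solve
\begin{equation}
(\lambda-t)(\lambda-a)=ta/d .
\label{eq:roots}
\end{equation}
For $d=2$ the roots are $b$ and $b+1$. For $d\ge3$ they are $1$ and $t+a-1\in[0,1]$. In both cases $E_{\min}=0$ and $W=1$, and $\psi=\ket g\ket0$ is fully charged.

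Alice measures $\{P_\mu\}$, which commutes with $H_B$. Bob applies a unitary that takes $\ket0$ to $\ket\mu$. Then
\begin{equation}
E_A=t(1-1/d),\qquad E_B=a-b-(1-t).
\end{equation}
For $d=2$ this gives $\delta=(1-a)/2$. For $d\ge3$ it gives $\delta=(t/d)E_A/(1-E_A)$. So Eqs.~\eqref{eq:trade2} and \eqref{eq:traded} are equalities for every $t$. Choosing $t=1/\sqrt2$ for $d=2$ and $t=\sqrt d/(\sqrt d+1)$ for $d\ge3$, we have $a=t$ and
\begin{equation}
E_B=c_dW,\qquad\frac{E_B}{E_A}=\frac{\sqrt d}{\sqrt d+1}.
\label{eq:opt}
\end{equation}
We use these values below. As $d$ grows, the surplus approaches the whole capacity and the efficiency $E_B/E_A$ approaches one.

The top level of this model is degenerate, but the degeneracy is not needed. For $0<\varepsilon<1$ the Hamiltonian
\begin{equation}
H_\varepsilon=(1-\varepsilon)H+\varepsilon F_0
\label{eq:eps}
\end{equation}
has $W=1$, has $\psi$ as its unique top state, and gives $E_B=(1-\varepsilon)c_d-\varepsilon$.

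The state $\psi$ is a product state. Haque \cite{Haque24} found energy extraction from a product ground state with a measurement that does not commute with the interaction. Here a product state is optimal even under Eq.~\eqref{eq:comm}. Entanglement does become necessary when Alice acts outside the support of $H_B$, since a product state then gives $E_B=\sum_\mu\langle\Pi_\mu\rangle\langle\Delta_\mu\rangle\le0$.

With entanglement, such a remote Alice reaches the same optimum. Insert a $d$-level cell $C$ between Alice and Bob, let the $P_\nu$ in $H_B$ act on $C$, and replace $G$ by
\begin{equation}
\tilde G=\frac1d\Big(1+\sum_{\mu\ne\nu}\ket{\mu\mu}\bra{\nu\nu}_{AC}\Big).
\label{eq:remote}
\end{equation}
On the span of the states $\ket{\mu\mu}$ this is the previous model. On the orthogonal complement $H$ is diagonal, and each entry is a diagonal entry of the previous Hamiltonian. Thus $W=1$, and $d^{-1/2}\sum_\mu\ket{\mu\mu}\ket0$ is fully charged. Alice measures only $A$, and Eq.~\eqref{eq:opt} holds again. Equation~\eqref{eq:eps} again makes the top state unique.

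\emph{Three qubits.} The one-bit optimum can be approached when Bob holds a single qubit. Borrowing the idea of dense coding \cite{BW}, we let Bell states play the role of his levels:
\begin{align}
H={}&tZ_0+\frac{1-t}{2}(X_1X_2+Z_1Z_2)\nonumber\\
&+\frac t2X_0(X_1X_2-Z_1Z_2),
\label{eq:three}
\end{align}
where $0<t<1/\sqrt2$ and we omit the additive constant. In the sectors $X_1X_2=Z_1Z_2=\pm1$ this is $tZ_0\pm(1-t)$. In the sectors $X_1X_2=-Z_1Z_2=\pm1$ it is $t(Z_0\pm X_0)$, whose norm is below one. Hence $W=2$, and the unique top state is $\ket0(\ket{00}+\ket{11})/\sqrt2$.

Bob holds qubit 2, so $H_B=H-tZ_0$. Alice measures $X_0$. Bob applies $X_2$ if the outcome is $+1$ and $Z_2$ if it is $-1$. His energy rises from $1-t$ to $t$ in every run, and so
\begin{equation}
E_B/W=t-\tfrac12\ \longrightarrow\ c_2\qquad(t\to1/\sqrt2).
\end{equation}
At $t=0.7$ the surplus is $W/5$. This exceeds the limit \eqref{eq:eighth} of the standard protocol, and it compares with at most $W/48$ in Eq.~\eqref{eq:24}.

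\emph{Identical cells.} The large surplus does not come from making Bob's cell special. We use an $N$-body coupling with $N-1$ measured cells, an arrangement studied for qubits in Ref.~\cite{XR}. Each of the $N$ cells has basis $\ket{\mu_n,f_n}$, with $1\le\mu_n\le d$ and $0\le f_n\le d$. In the model \eqref{eq:model}, replace $G$ by $N^{-1}\sum_nG_n$. Let $P_\nu$ project on $\sum_n\mu_n\equiv\nu\pmod d$, and let $F_\nu$ project on $\max_nf_n=\nu$. The resulting $H$ is invariant under all permutations of the cells, and $H_B=H-(t/N)\sum_{n\ne B}G_n$.

This $H$ is the average of $N$ operators, the $n$th of which has $G_n$ in place of $G$. Each of them is a direct sum of blocks of the original model, so $0\le H\le1$. The uniform superpositions of strings with fixed $\sum_n\mu_n$ modulo $d$ span a copy of the original model. Hence $W=1$ and $E_C=1/N$, and $\ket{g,0}^{\otimes N}$ is fully charged.

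Alice measures $\mu_n$ in all other cells and sends their sum $\nu$ modulo $d$. Bob maps $\ket{g,0}$ to $\ket{d,\nu}$. He gains $c_d$ from the coupling and loses $t(1-1/d)/N<E_C$ from his own term $tG_B/N$. Together with Eq.~\eqref{eq:main1}, this gives
\begin{equation}
c_dN<\frac{E_C+E_B}{E_C}\le c_dN+1 .
\end{equation}
The strict inequality survives the modification \eqref{eq:eps} for small $\varepsilon$. The optimal energy density of a battery of identical cells is therefore $c_dNE_C$, to within one unit of $E_C$.

\emph{A ring that approaches $3E_C$.} Let $q\ge2$ be a power of two, and let each cell be $\mathbb C^q\oplus\mathbb C^{q^2}$. Regard the first summand as $\log_2q$ qubits. On it, let $P_i$ project on the $Z$-basis states, $Q_j$ on the $X$-basis states, and $G$ on one $Y$-basis state $\ket g$. Then
\begin{equation}
\Tr[P_iQ_j]=\Tr[P_iG]=\Tr[Q_jG]=1/q .
\end{equation}
The second summand has basis $\ket{ij}$, with $i,j\in\mathbb Z_q$, and projectors $F_{ij}$. We call a cell in this summand flagged. In Eq.~\eqref{eq:ring} we take
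\begin{equation}
u=G,\qquad v=a\sum_{i,j}(P_i\otimes F_{ij}+F_{ij}\otimes Q_j),
\label{eq:ringmodel}
\end{equation}
where now $a=(1-\varepsilon)a_*$, with $a_*=3q/(2q+4)$ and $0<\varepsilon<1$.

All the $F_{ij}$ commute with $H$. In a sector with fixed flags, $H$ is a sum of one-cell operators on the unflagged cells. Each of these is $G$, plus some $aP_i$ if the right neighbor is flagged, plus some $aQ_j$ if the left neighbor is flagged. We claim that at $a=a_*$ its norm is at most $1+f/2$, where $f$ is the number of flagged neighbors.

The case $f=0$ is clear. For $f=1$ the nonzero eigenvalues solve $(\lambda-1)(\lambda-a_*)=a_*/q$, so they are $3/2$ and $a_*-1/2$. For $f=2$ and $q=2$ we have $a_*=3/4$ and three orthogonal Bloch vectors, so the norm is $\frac54+\frac12\sqrt{17/8}<2$.

For $f=2$ and $q\ge4$, put $s=q^{-1/2}\le\frac12$. The norm is the largest eigenvalue of the Gram matrix of the three weighted vectors. At $z\in\mathbb C^3$ the quadratic form of this matrix is at most
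\begin{equation}
x^2+2s\sqrt{2a_*}\,xy+a_*(1+s)y^2,
\end{equation}
where $x=|z_1|$ and $y=(|z_2|^2+|z_3|^2)^{1/2}$. This is at most $2(x^2+y^2)$ provided that $2-a_*(1+s)\ge2a_*s^2$. With $a_*=3/(2+4s^2)$ the condition reads $(1-s)(1-2s)\ge0$, which holds. The claim is proved.

Every flagged cell has two neighbors. A sector with $n_f$ flagged cells therefore has energy at most $(N-n_f)+n_f=N$ at $a=a_*$. For $a=(1-\varepsilon)a_*$ it follows that
\begin{equation}
0\le H\le(1-\varepsilon)N+\varepsilon\sum_nG_n .
\end{equation}
The state $\ket g^{\otimes N}$ has eigenvalue $N$. It is thus the unique top state, with a gap of at least $\varepsilon$ for every $N$. Fully flagged states have energy zero. Hence $E_C=1$, and initially $\langle H_B\rangle=E_C$ exactly.

Alice measures $\{P_i\}$ on cell $B-1$ and $\{Q_j\}$ on cell $B+1$. Each measurement is completed by the projector on the flagged subspace, an outcome that never occurs. These projectors commute with both bonds of $H_B$. Bob rotates $\ket g$ to $\ket{ij}$, which produces an eigenstate of $H_B$ with eigenvalue $2a$. Therefore, in every run,
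\begin{equation}
E_C+E_B=(1-\varepsilon)\frac{3q}{q+2}\,E_C .
\label{eq:triple}
\end{equation}
This tends to $3E_C$ as $q\to\infty$ and $\varepsilon\to0$, so Eq.~\eqref{eq:main2} is sharp. For six-level cells ($q=2$) the surplus already approaches $E_C/2$, twelve times the maximum in Eq.~\eqref{eq:24}.

This ring has three further properties that matter for a battery. First, the protocol involves only three adjacent cells, and it can be run on all $N/3$ disjoint triples at once. The total surplus $(2a-1)W/3$ is extensive and approaches $2W/3$.

Second, the stored energy is available as work. Right after charging, the local unitary $\ket{ij}\to\ket{i+1,j+1}$ lowers $H_B$ from $2a$ to zero, and it does not depend on the message. Before the protocol no operation on the cell could withdraw more than $E_C$, because $H_B\ge0$. The locally available work thus grows by the full factor in Eq.~\eqref{eq:triple}, however one assigns bond energies to cells. No energy is gained for free, since Bob paid for the surplus.

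Third, for large $q$ the charge stays in place under $H$. Bob's flag is conserved, and cell $B-1$ evolves under $G+aP_i$. This is a two-level problem. Its squared off-diagonal element is $(q-1)/q^2$, and its splitting $\Omega$ obeys $\Omega^2=(a-1)^2+4a/q$. At $a=a_*$ we have $\Omega=2-a_*>1/2$, so $\Omega\ge1/2$ for small $\varepsilon$. By the Rabi formula the probability of leaving $P_i$ never exceeds $4/(q\Omega^2)\le16/q$. The same holds for cell $B+1$. At every later time $T$, therefore,
\begin{equation}
\Tr[\rho(T)H_B]\ge2a\,(1-16/q).
\end{equation}

\emph{A ring that approaches $2E_C$ remotely.} Give cell $n$ three registers $A_n,C_n,B_n$. For every $n$, place the model \eqref{eq:remote}, modified as in Eq.~\eqref{eq:eps}, on the registers $(A_{n-2},C_{n-1},B_n)$. The sum is a translation-invariant nearest-neighbor Hamiltonian. The copies act on disjoint registers, so $E_C=1$ and the top state is unique, with a gap independent of $N$. Alice acts two cells away from Bob, and
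\begin{equation}
E_C+E_B=(1-\varepsilon)(1+c_d)\,E_C .
\end{equation}
This tends to $2E_C$ as $d\to\infty$ and $\varepsilon\to0$, so Eq.~\eqref{eq:main3} is sharp as well.

\section{Conclusion}

We have determined how far the mechanism of Hotta and Ikeda can exceed the classical energy density. With $d$ messages the optimal surplus is $c_dW$. Already one bit gives more than the standard protocol can give on any Hamiltonian, and with $N$-body couplings a battery of identical cells reaches the density $c_dNE_C$. In homogeneous nearest-neighbor rings the optimal density is $3E_C$, or $2E_C$ for remote protocols. The corresponding value in the original model is $25E_C/24$.

The optimal Hamiltonians are engineered, and our rings approach their limits only as the cell dimension grows. The best constants for a fixed cell dimension and for higher-dimensional lattices are not determined here. The model \eqref{eq:three} is a natural first experimental test, since its protocol needs only a Bell pair, one measurement and a conditional Pauli gate.

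\begin{thebibliography}{99}
\bibitem{AF} R. Alicki and M. Fannes, Phys. Rev. E \textbf{87}, 042123 (2013).
\bibitem{RMP} F. Campaioli, S. Gherardini, J. Q. Quach, M. Polini, and G. M. Andolina, Rev. Mod. Phys. \textbf{96}, 031001 (2024).
\bibitem{Hotta08} M. Hotta, Phys. Lett. A \textbf{372}, 5671 (2008); J. Phys. Soc. Jpn. \textbf{78}, 034001 (2009).
\bibitem{Hotta10} M. Hotta, Phys. Lett. A \textbf{374}, 3416 (2010); arXiv:1101.3954.
\bibitem{NMR} N. A. Rodr\'iguez-Briones, H. Katiyar, E. Mart\'in-Mart\'inez, and R. Laflamme, Phys. Rev. Lett. \textbf{130}, 110801 (2023).
\bibitem{IBM} K. Ikeda, Phys. Rev. Applied \textbf{20}, 024051 (2023).
\bibitem{HI} M. Hotta and K. Ikeda, ``Exceeding the maximum classical energy density in fully charged quantum batteries,'' Quantum Inf. Process. \textbf{24}, 186 (2025), arXiv:2407.01832.
\bibitem{HH} M. S. Hassan and H. Hasan, ``Sequential LOCC operation of networked quantum batteries: Ising criticality and coherent versus dissipative feedback,'' arXiv:2612.29887.
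\bibitem{XR} Z. Xun and C. Ren, ``Quantum energy teleportation via random bi-partitioning in $N$-qubit systems,'' arXiv:2410.04919.
\bibitem{SLP} M. Frey, K. Funo, and M. Hotta, Phys. Rev. E \textbf{90}, 012127 (2014); \'A. M. Alhambra, G. Styliaris, N. A. Rodr\'iguez-Briones, J. Sikora, and E. Mart\'in-Mart\'inez, Phys. Rev. Lett. \textbf{123}, 190601 (2019).
\bibitem{Hotta13} M. Hotta, ``Ground-state entanglement bound for quantum energy teleportation of general spin-chain models,'' arXiv:1301.0485.
\bibitem{Itoh} K. Itoh, Y. Masaki, and H. Matsueda, ``Upper bound on locally extractable energy from entangled pure state under feedback control,'' arXiv:2408.11522.
\bibitem{Haque26} T. Haque, Phys. Lett. A \textbf{584}, 131613 (2026), arXiv:2601.18718.
\bibitem{Haque24} T. Haque, ``Aspects of quantum energy teleportation,'' arXiv:2411.08927.
\bibitem{Xie} S. Xie, M. Sajjan, and S. Kais, ``Strong local passivity in unconventional scenarios: A new protocol for amplified quantum energy teleportation,'' arXiv:2502.05288.
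\bibitem{Timelike} K. Ikeda, ``Timelike quantum energy teleportation,'' arXiv:2504.05353.
\bibitem{BW} C. H. Bennett and S. J. Wiesner, Phys. Rev. Lett. \textbf{69}, 2881 (1992).
\end{thebibliography}
\end{document}
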